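\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rat}[2]{\mathfrak R^{#1}(#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Barycentres give a short proof that maximum a posteriori estimators exist for Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
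We give a short proof that, for a Gaussian prior, maximum a posteriori estimators exist and coincide both with the minimizers of the Onsager--Machlup functional and with the limit points of asymptotic maximizing families. This is due to \citet{KW} for Hilbert spaces and for diagonal priors on $\ell^p$, and was extended to separable Banach spaces by \citet{Lambley}.

Our proof covers the general case. It consists of one application of Jensen's inequality, which compares a ball with its translate by its Gaussian barycentre, and one compactness argument.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a real separable Banach space $(X,\|\cdot\|_X)$ carrying a centred, non-degenerate Gaussian prior $\mu$, with Cameron--Martin space $(E,|\cdot|_E)$. In a Bayesian inverse problem \citep{Stuart}, data $y$ enter through a potential $\Phi\colon X\to\R$ and turn $\mu$ into the posterior
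\begin{equation}\label{eq:posterior}
\mu^y(\mathrm du)=Z^{-1}e^{-\Phi(u)}\,\mu(\mathrm du),
\qquad Z\coloneqq\int_X e^{-\Phi}\dd\mu .
\end{equation}
A maximum a posteriori (MAP) estimator is meant to be a most likely point of $\mu^y$. In infinite dimensions there is no Lebesgue density to maximize, so \citet{DLSV} proposed to compare the masses of small balls.

\begin{notation}
We write $B_\delta(x)\coloneqq\{u\in X:\|u-x\|_X<\delta\}$ and
\[
\Rat{\delta}{x}\coloneqq\frac{\mu^y(B_\delta(x))}{\sup_{w\in X}\mu^y(B_\delta(w))}\in(0,1].
\]
A \emph{null sequence} is a sequence of positive numbers tending to $0$.
\end{notation}

\begin{definition}
A point $z\in X$ is a \emph{MAP estimator}, or \emph{strong mode}, of $\mu^y$ if $\Rat{\delta}{z}\to1$ as $\delta\searrow0$.
\end{definition}

In computations one minimizes the following Tikhonov-type functional instead.

\begin{definition}
The \emph{Onsager--Machlup (OM) functional} is
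\[
I\colon E\to\R,\qquad I(h)\coloneqq\Phi(h)+\tfrac12|h|_E^2 .
\]
\end{definition}

A third way to look for a most likely point is to follow almost optimal balls as they shrink.

\begin{definition}[\citealp{KW}]
An \emph{asymptotic maximizing family (AMF)} is a family $(\zeta^\delta)_{\delta>0}$ in $X$ such that $\Rat{\delta}{\zeta^\delta}>1-\varepsilon^\delta$ for some numbers $\varepsilon^\delta\in(0,1)$ with $\varepsilon^\delta\searrow0$ as $\delta\searrow0$. Its \emph{limit points} are the norm limits of sequences $(\zeta^{\delta_m})_m$, where $(\delta_m)_m$ is a null sequence.
\end{definition}

AMFs exist for any choice of $\varepsilon^\delta$, because a supremum can be approached. The theorem we reprove says that the three notions single out the same non-empty set of points.

\subsection{Why another proof is useful}

\citet{KW} reduce the theorem to four conditions on the prior. These concern unbounded sequences, the extraction of weak limits, weak limits outside $E$, and sequences that converge only weakly. They check the conditions in coordinates, which on $\ell^p$ takes a convexification argument.

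The simplest proof we know of is that of \citet{Lambley}, which is coordinate-free. It has two stages, and we simplify both.

\begin{enumerate}
\item \emph{The estimate for the prior.} Lambley bounds $\mu(B_\delta(x))$ by translating the ball by its element of least Cameron--Martin norm. This element has to be constructed, and its first-order optimality condition has to be transferred from $E$, a null set in infinite dimensions, to almost every point of the ball.

We translate by the \emph{barycentre} of the ball. Jensen's inequality then gives the same estimate, with no minimization problem and no almost-everywhere statement. The matching lower bound is another case of the same inequality.

\item \emph{The passage to the posterior.} Lambley starts from the known small-ball limit that gives the OM functional its name. He proves the so-called $M$-property, carries both over to $\mu^y$, and uses \citet[Proposition~4.1]{AKLS} to identify OM minimizers with weak modes. He then shows that AMFs have limit points and, extending an argument of Klebanov and Wacker, that these are strong modes. A dichotomy between weak and strong modes links the two halves.

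We never compare the balls of an AMF with the balls around its limit. Instead we divide all masses by $\mu(B_\delta(0))$ and compare them directly with $e^{-I}$. A single chain of inequalities, \eqref{eq:chain} below, then gives the whole theorem. The small-ball limit, the $M$-property and weak modes are not needed, nor is a separate proof that $I$ has a minimizer.
\end{enumerate}

The proof uses only the textbook facts stated in Appendix~\ref{sec:gaussian}, all of which Lambley's proof uses too. It invokes no result from the literature on MAP estimators.

\subsection{Related work}

The theorem was first formulated by \citet{DLSV}. Their Hilbert space argument was repaired and extended by \citet{Kretschmann19,Kretschmann23} and \citet{KW}. We take the notion of an AMF from the latter paper. From \citet{Lambley} we take the hypotheses on $\Phi$ and the idea of combining a bound in the Cameron--Martin norm with the compact embedding of $E$ in $X$. For other notions of mode see \citet{HB}, \citet{CHKP} and \citet{KLS}.

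The two estimates in Corollary~\ref{cor:balls} are known. The lower bound and its proof are classical, see \citet{Borell}. The upper bound goes back to \citet{KLL}, see also \citet[Proposition~11.19]{GvdV} and \citet[Proposition~3.1]{Lambley}. That recentring a convex body in $\R^n$ at its Gaussian barycentre increases its Gaussian measure has been used in discrepancy theory \citep[Lemma~36 of the arXiv version]{DGLN}. We have not seen this device applied to shifted small balls or to MAP estimators. Finally, Lemma~\ref{lem:limit} follows the usual pattern by which minimizers are shown to converge in the theory of $\Gamma$-convergence.

\subsection{Structure of this note}

Section~\ref{sec:main} states the theorem and explains the strategy. The estimates for the prior are proved in Section~\ref{sec:prior}, and the theorem is deduced from them in Section~\ref{sec:posterior}.

\section{Existence and characterization of MAP estimators}\label{sec:main}

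\begin{assumption}\label{ass}
The measure $\mu$ is a centred, non-degenerate Gaussian measure on a real separable Banach space $X$. The potential $\Phi\colon X\to\R$ is continuous, and $\Phi+\eta\|\cdot\|_X^2$ is bounded below for every $\eta>0$.
\end{assumption}

\begin{remark}
\citet[Assumption~2.1]{KW} require $\Phi$ to be bounded below and Lipschitz on bounded sets, which is more restrictive. In their setting $0<Z<\infty$ is obvious. Under Assumption~\ref{ass} it follows from Fernique's theorem.
\end{remark}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} the following hold.
\begin{enumerate}[label=(\alph*)]
\item For $\bar z\in X$, these three properties are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\bar z$ is a limit point of an AMF;
\item $\bar z$ belongs to $E$ and minimizes $I$;
\item $\bar z$ is a MAP estimator of $\mu^y$.
\end{enumerate}
\item Every AMF has a limit point. In particular, $\mu^y$ has a MAP estimator.
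\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:posterior}. The theorem contains Conjecture~2.3 of \citet{KW}, and hence their Theorem~2.4 (Hilbert spaces) and Theorem~2.5 (diagonal priors on $\ell^p$, $1\le p<\infty$).

\subsection{Proof strategy}

The difficulty is that the centre $x$ of an almost optimal ball is an arbitrary point of $X$, whereas the functional $I$ and all compactness are available only in $E$. We get around this in three steps.
\begin{enumerate}[label=(\arabic*)]
\item Replace $x$ by the barycentre $b$ of $\mu$ conditioned on $B_\delta(x)$. This point lies in $E$ and is within distance $\delta$ of $x$.
\item Observe that translating the ball by $-b$ multiplies its prior mass by at least $\exp(\frac12|b|_E^2)$. No translate is heavier than $B_\delta(0)$, so $|b|_E$ stays bounded for almost optimal balls.
\item Let $\delta\searrow0$ and pass to a limit of the barycentres.
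\end{enumerate}

\section{The prior: Ball masses via barycentres}\label{sec:prior}

For $h\in E$, let $\hat h\in L^2(\mu)$ be the associated measurable linear functional, see \ref{G:iso}.

\begin{lemma}\label{lem:bary}
Let $A\subseteq X$ be a Borel set with $\mu(A)>0$, and let $\mu_A\coloneqq\mu(\,\cdot\,\cap A)/\mu(A)$. There is a point $b\in E$, the \emph{barycentre} of $A$, such that
\begin{align}
f(b)&=\int f\dd\mu_A &&\text{for all } f\in X^\star,\label{eq:bary}\\
\mu(A+h)&\ge\mu(A)\exp\bigl(-\langle h,b\rangle_E-\tfrac12|h|_E^2\bigr) &&\text{for all } h\in E.\label{eq:jensen}
\end{align}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $|\int\hat h\dd\mu_A|\le\mu(A)^{-1/2}|h|_E$. The Riesz representation theorem therefore gives $b\in E$ with
\[
\int\hat h\dd\mu_A=\langle h,b\rangle_E\qquad\text{for all }h\in E.
\]
By \ref{G:iso}, each $f\in X^\star$ equals some $\hat h$ almost everywhere, and $f(b)=\int\hat h\,\hat b\dd\mu=\langle h,b\rangle_E$. This proves \eqref{eq:bary}. The Cameron--Martin formula \ref{G:CM} and Jensen's inequality give
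\[
\frac{\mu(A+h)}{\mu(A)}
=\int\exp\bigl(-\hat h-\tfrac12|h|_E^2\bigr)\dd\mu_A
\ge\exp\bigl(-\langle h,b\rangle_E-\tfrac12|h|_E^2\bigr).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:balls}
Let $\delta>0$.
\begin{enumerate}[label=(\alph*)]
\item Every $h\in E$ satisfies $\mu(B_\delta(h))\ge e^{-|h|_E^2/2}\,\mu(B_\delta(0))$.
\item For every $x\in X$, the barycentre $b\in E$ of $B_\delta(x)$ satisfies
\[
\|b-x\|_X\le\delta
\qquad\text{and}\qquad
\mu(B_\delta(x))\le e^{-|b|_E^2/2}\,\mu(B_\delta(0)).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By \eqref{eq:bary} and symmetry, $A=B_\delta(0)$ has barycentre $0$. Now apply \eqref{eq:jensen}.

(b) Let $A=B_\delta(x)$. For $f\in X^\star$ of norm one, \eqref{eq:bary} gives $f(b-x)=\int f(u-x)\,\mu_A(\mathrm du)\le\delta$. Hence $\|b-x\|_X\le\delta$. Anderson's inequality \ref{G:Anderson} and \eqref{eq:jensen} with $h=-b$ give
\[
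\mu(B_\delta(0))\ge\mu(A-b)\ge e^{|b|_E^2/2}\,\mu(A).\qedhere
\]
\end{proof}

\section{The posterior: Proof of Theorem~\ref{thm:main}}\label{sec:posterior}

We normalize the posterior ball masses by setting
\[
\rho_\delta(x)\coloneqq\frac1{\mu(B_\delta(0))}\int_{B_\delta(x)}e^{-\Phi}\dd\mu,
\qquad
\rho^*_\delta\coloneqq\sup_{x\in X}\rho_\delta(x)\in(0,\infty),
\]
so that $\Rat{\delta}{x}=\rho_\delta(x)/\rho^*_\delta$. Corollary~\ref{cor:balls}(a) and the continuity of $\Phi$ give
\begin{equation}\label{eq:lower}
\liminf_{\delta\searrow0}\rho_\delta(h)\ge e^{-I(h)}\qquad\text{for all }h\in E.
\end{equation}

\begin{lemma}\label{lem:limit}
Let Assumption~\ref{ass} hold, let $(\delta_m)_m$ be a null sequence, and let $x_m\in X$ satisfy $\Rat{\delta_m}{x_m}\to1$. Then there is a minimizer $z\in E$ of $I$ such that, along a subsequence,
\[
\|x_m-z\|_X\to0\qquad\text{and}\qquad\rho^*_{\delta_m}\to e^{-I(z)} .
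\]
\end{lemma}

\begin{proof}
Let $b_m$ be the barycentre of $B_{\delta_m}(x_m)$. Let $u_m$ be a point of this ball at which $e^{-\Phi}$ is at least its $\mu$-average over the ball. By Corollary~\ref{cor:balls}(b), both points are within distance $\delta_m$ of $x_m$, and
\begin{equation}\label{eq:upper}
\Rat{\delta_m}{x_m}\,\rho^*_{\delta_m}=\rho_{\delta_m}(x_m)\le\exp\bigl(-\Phi(u_m)-\tfrac12|b_m|_E^2\bigr).
\end{equation}

\textbf{Step 1:} The sequence $(b_m)_m$ is bounded in $E$.

By \eqref{eq:lower} with $h=0$, the left-hand side of \eqref{eq:upper} has a positive lower limit. So $\Phi(u_m)+\frac12|b_m|_E^2$ is bounded above. If $\Phi$ is bounded below, we are done. In general, \ref{G:compact} gives $\|u_m\|_X^2\le2c^2|b_m|_E^2+8\delta_m^2$. Assumption~\ref{ass} with $\eta=1/(8c^2)$ then shows that $\Phi(u_m)+\frac14|b_m|_E^2$ is bounded below, and we subtract the two bounds.

\textbf{Step 2:} Passage to the limit.

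By \ref{G:compact}, after passing to a subsequence, $b_m$ converges in $X$ to some $z\in E$ with $|z|_E\le\liminf_m|b_m|_E$. Then also $x_m\to z$ and $u_m\to z$, so $\Phi(u_m)\to\Phi(z)$. For every $h\in E$, \eqref{eq:lower} and \eqref{eq:upper} now yield
\begin{equation}\label{eq:chain}
e^{-I(h)}\le\liminf_{m\to\infty}\rho^*_{\delta_m}\le\limsup_{m\to\infty}\rho^*_{\delta_m}\le e^{-I(z)} .
\end{equation}
Thus $z$ minimizes $I$, and the choice $h=z$ shows that $\rho^*_{\delta_m}\to e^{-I(z)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:limit} applies to $x_m=\zeta^{\delta_m}$ for every AMF $(\zeta^\delta)_{\delta>0}$ and every null sequence $(\delta_m)_m$. Hence every AMF has a limit point. Since AMFs exist, it remains to prove (a).

(i)$\Rightarrow$(ii). If $\zeta^{\delta_m}\to\bar z$, then the minimizer provided by Lemma~\ref{lem:limit} is $\bar z$.

(ii)$\Rightarrow$(iii). By Lemma~\ref{lem:limit}, applied to any AMF, every null sequence has a subsequence along which $\rho^*_\delta$ tends to $e^{-\min I}=e^{-I(\bar z)}$. Therefore $\rho^*_\delta\to e^{-I(\bar z)}$ as $\delta\searrow0$. By \eqref{eq:lower}, the ratio $\Rat{\delta}{\bar z}=\rho_\delta(\bar z)/\rho^*_\delta$ has lower limit at least $1$. It never exceeds $1$, so it tends to $1$.

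(iii)$\Rightarrow$(i). The constant family $\zeta^\delta=\bar z$ is an AMF.\footnote{One may take $\varepsilon^\delta=1-(1+\delta)^{-1}\inf_{0<s\le\delta}\Rat{s}{\bar z}$. The infimum is positive, because $\Rat{s}{\bar z}\to1$ as $s\searrow0$ and $\Rat{s}{\bar z}\ge\mu^y(B_{s_0}(\bar z))>0$ for $s\ge s_0>0$.}
\end{proof}

\begin{remark}
\citet[Theorem~1.1]{Lambley} also covers two further kinds of mode, and these now come at no cost. A point $w$ is a \emph{generalized strong mode} if for every null sequence there are $x_m\to w$ with $\Rat{\delta_m}{x_m}\to1$. It is a \emph{weak mode} if $\limsup_{\delta\searrow0}\Rat{\delta}{x}/\Rat{\delta}{w}\le1$ for every $x\in X$. A MAP estimator is clearly both. Conversely, a generalized strong mode minimizes $I$ by Lemma~\ref{lem:limit}. For a weak mode $w$, taking $x$ to be a MAP estimator gives $\Rat{\delta}{w}\to1$, as in \citet[Lemma~2.2]{Lambley}.
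\end{remark}

\section{Conclusion}

Whatever its centre, a ball has a barycentre in the Cameron--Martin space, and the Cameron--Martin norm of that point limits the prior mass of the ball. Together with compactness, this determines the asymptotics of the largest posterior ball mass:
\[
\lim_{\delta\searrow0}\frac{\sup_{x\in X}\mu^y(B_\delta(x))}{\mu(B_\delta(0))}=Z^{-1}\exp\Bigl(-\min_E I\Bigr).
\]
The existence and characterization of MAP estimators come out of the same argument. No relation between the geometries of $X$ and $E$ is needed beyond the compact embedding, which is why Hilbert spaces, $\ell^p$ and general separable Banach spaces can be treated at once.

\appendix
\section{Standard facts on Gaussian measures}\label{sec:gaussian}

Let $\mu$ be a centred Gaussian measure on a real separable Banach space $X$ with continuous dual $X^\star$, and let $X^\star_\mu$ be the closure of $X^\star$ in $L^2(\mu)$. Non-degeneracy of $\mu$ is equivalent to every ball having positive mass. Fernique's theorem, needed only to make sense of \eqref{eq:posterior} when $\Phi$ is unbounded below, states that $\exp(\eta\|\cdot\|_X^2)$ is $\mu$-integrable for some $\eta>0$. The numbers below refer to \citet{Bogachev}.

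\begin{enumerate}[label=(G\arabic*)]
\item\label{G:iso} \emph{The Cameron--Martin space} (Section~2.4 and Theorem~3.2.3). The space $E\subseteq X$ is a Hilbert space, and there is a linear isometry $h\mapsto\hat h$ of $E$ onto $X^\star_\mu$ such that $f(h)=\int f\,\hat h\dd\mu$ for all $f\in X^\star$ and $h\in E$.

\item\label{G:CM} \emph{The Cameron--Martin formula} (Corollary~2.4.3). For $h\in E$ and Borel sets $A\subseteq X$,
\[
\mu(A+h)=\int_A\exp\bigl(-\hat h-\tfrac12|h|_E^2\bigr)\dd\mu .
\]

\item\label{G:Anderson} \emph{Anderson's inequality} (Theorem~2.8.10). For $x\in X$ and $\delta>0$ we have $\mu(B_\delta(x))\le\mu(B_\delta(0))$.

\item\label{G:compact} \emph{Compact embedding} (Corollary~3.2.4). Closed balls of $E$ are compact subsets of $X$. In particular, $\|\cdot\|_X\le c\,|\cdot|_E$ on $E$ for some $c>0$, and every bounded sequence in $E$ has a subsequence $(b_m)_m$ that converges in $X$ to some $z\in E$ with $|z|_E\le\liminf_m|b_m|_E$.
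\end{enumerate}

\end{document}
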